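\documentclass{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\cK}{\mathcal{K}}

\title{Sampling Pulse Streams at the Rate of Innovation: A Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Gedalyahu, Tur and Eldar that a stream with at most $L$ pulses of known shape per period can be reconstructed from $2L$ modulated and integrated samples per period. The usual proofs locate the pulses by spectral estimation. We give a proof that never locates them. Any $2L$ consecutive Fourier coefficients, divided by the pulse spectrum, yield the next one through an explicit formula, which follows in one line from the symmetry of a Hankel matrix. Repeating the formula gives the whole Fourier series. The proof uses no Vandermonde matrix, rank computation or root finding, and it covers coinciding delays and missing pulses without a separate case. The identity behind it is classical. The simplification is that nothing more is needed.
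\end{abstract}

\section{Introduction}
A short pulse occupies a wide band, so sampling a stream of such pulses at the Nyquist rate is expensive. When the pulse shape is known, however, each pulse is described by a delay and an amplitude. Vetterli et al.\ \cite{VMB} called the number of such parameters per unit time the \emph{rate of innovation}, and showed how to sample periodic streams of Diracs at essentially this rate. Compactly supported kernels for finite and infinite streams followed in \cite{DVB,TEF}. Gedalyahu, Tur and Eldar \cite{GTE} attained the rate of innovation for infinite streams with a general time-limited pulse, using a bank of modulators and integrators.

Their proof has two parts. A short calculation shows that the samples determine $2L$ consecutive values of a sum of $L$ complex sinusoids (cisoids). The recovery of that sum, which is the substance of the theorem, is then referred to the spectral estimation literature. The shortest constructive treatments known to us are versions of Prony's method \cite{Prony}, such as \cite[Thm.~2.15]{FR}. They compute an annihilating polynomial, prove by a Vandermonde argument that it vanishes at the right points, find its roots, and solve a Vandermonde system for the amplitudes.

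We keep the first part and replace the second by the following observation. If $\bA$ is symmetric and $\bA\ba=\bA\bb=\bv$, then $\bv^T\ba=\bv^T\bb$. In our setting $\bA$ and $\bv$ consist of measured values, $\ba$ depends on the unknown delays, and $\bv^T\ba$ is the first value that was not measured. We can therefore compute that value from any solution $\bb$, without knowing $\ba$. This proves uniqueness and gives a reconstruction rule in the same step.

Section~\ref{sec:finite} treats finite streams and contains the whole argument. In Section~\ref{sec:infinite} we deduce the main theorem of \cite{GTE}, on infinite streams, and also prove its shift-invariant variant. Section~\ref{sec:related} compares the proof with earlier ones and credits its ingredients. Examples are given in Section~\ref{sec:examples}.

\section{Finite Streams of Pulses}\label{sec:finite}
\subsection{Problem Formulation}
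Bold letters denote vectors and matrices. We write $(\cdot)^T$ for the transpose, without conjugation, and $(\cdot)^\dagger$ for the Moore--Penrose pseudo-inverse. Fix $T>0$ and an integer $L\ge1$, and let $\omega_0=2\pi/T$. The known pulse $h$ is an integrable function or a finite complex measure, such as a Dirac. Its Fourier transform is $H(\omega)=\int h(t)e^{-j\omega t}\,dt$.

The signal is
\begin{equation}\label{eq:model}
x(t)=\sum_{l=1}^L a_l h(t-t_l),\qquad a_l\in\mathbb{C},\ t_l\in\mathbb{R},
\end{equation}
where every term of the sum vanishes outside $[0,T)$. Amplitudes may be zero and delays may coincide, so $L$ is only an upper bound on the number of pulses.

Let $\cK$ be a set of $K$ consecutive integers such that $H(k\omega_0)\ne0$ for all $k\in\cK$. The $p$ channels of \cite{GTE} output
\begin{equation}\label{eq:samples}
c_i=\frac1T\int_{[0,T)}x(t)\sum_{k\in\cK}s_{ik}e^{-jk\omega_0t}\,dt,\quad 1\le i\le p,
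\end{equation}
where the $p\times K$ mixing matrix $\bS=(s_{ik})$ is left invertible.

\subsection{From the Samples to a Sum of Cisoids}
This step is the same as in \cite{GTE}. Each pulse lies inside $[0,T)$, so for every $k\in\mathbb{Z}$ the Fourier coefficient of $x$ is
\begin{equation}\label{eq:X}
X[k]=\frac1T\int_{[0,T)}x(t)e^{-jk\omega_0t}\,dt=\frac1T H(k\omega_0)\,y_k,
\end{equation}
where
\begin{equation}\label{eq:y}
y_k=\sum_{l=1}^L a_lu_l^k,\qquad u_l=e^{-j\omega_0t_l}.
\end{equation}
By \eqref{eq:samples}, $c_i=\sum_{k\in\cK}s_{ik}X[k]$. Applying a left inverse of $\bS$ and dividing by $H(k\omega_0)/T$ gives $y_k$ for all $k\in\cK$.

\subsection{Predicting the Next Coefficient}\label{sec:predict}
Define $\ba=(\alpha_0,\dots,\alpha_{L-1})^T$ by
\[
\prod_{l=1}^L(z-u_l)=z^L-\sum_{i=0}^{L-1}\alpha_iz^i .
\]
Setting $z=u_l$, multiplying by $a_lu_l^k$ and summing over $l$ gives
\begin{equation}\label{eq:rec}
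y_{k+L}=\sum_{i=0}^{L-1}\alpha_i\,y_{k+i},\qquad k\in\mathbb{Z}.
\end{equation}
Arrange $2L$ consecutive values $y_n,\dots,y_{n+2L-1}$ into a symmetric matrix and a vector,
\begin{equation}\label{eq:Av}
\bA=(y_{n+r+i})_{r,i=0}^{L-1},\qquad \bv=(y_{n+L+r})_{r=0}^{L-1}.
\end{equation}
For $k=n,\dots,n+L-1$, equation \eqref{eq:rec} reads $\bA\ba=\bv$. For $k=n+L$ it reads $y_{n+2L}=\ba^T\bv$. Hence, if $\bb$ is any solution of $\bA\bb=\bv$, then
\begin{equation}\label{eq:key}
\boxed{\,y_{n+2L}=\ba^T\bv=\ba^T\bA\bb=(\bA\ba)^T\bb=\bv^T\bb.\,}
\end{equation}
The system is consistent, since $\ba$ solves it, so $\bb=\bA^\dagger\bv$ is one admissible choice. We have proved the following.

\begin{proposition}\label{prop:next}
For every sequence $y_k=\sum_{l=1}^La_lu_l^k$ with $a_l\in\mathbb{C}$ and $u_l\in\mathbb{C}\setminus\{0\}$, and every $n\in\mathbb{Z}$,
\[
y_{n+2L}=\bv^T\bA^\dagger\bv,
\]
where $\bA$ and $\bv$ are formed from $y_n,\dots,y_{n+2L-1}$ as in \eqref{eq:Av}.
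\end{proposition}

\subsection{Reconstruction}\label{sec:recon}
Suppose that $K\ge2L$. Repeated use of Proposition~\ref{prop:next} gives every $y_k$ to the right of $\cK$. The reversed sequence $y_{-k}$ has the same form, with $u_l^{-1}$ in place of $u_l$, so the same rule gives every $y_k$ to the left. By \eqref{eq:X} we now have all the Fourier coefficients of $x$, and hence $x$ itself:
\begin{equation}\label{eq:series}
x(t)=\frac1T\sum_{k\in\mathbb{Z}}H(k\omega_0)\,y_k\,e^{jk\omega_0t},\qquad t\in[0,T).
\end{equation}
The series has its standard meaning \cite[Ch.~I]{Katz}. The Fej\'er means of an integrable function converge to it in $L^1$, and those of a finite measure converge to it weak-$*$ on the circle $\mathbb{R}/T\mathbb{Z}$. This completes the proof of the finite sampling theorem \cite[Thm.~1]{GTE}.

\begin{theorem}\label{thm:finite}
Let $x$ be a stream of the form \eqref{eq:model} whose pulses vanish outside $[0,T)$. Let $\cK$ be a set of consecutive integers with $H(k\omega_0)\neq0$ for $k\in\cK$. If $p\ge|\cK|\ge2L$ and $\bS$ is left invertible, then $x$ is perfectly reconstructed from the samples \eqref{eq:samples} by Proposition~\ref{prop:next} and \eqref{eq:series}.
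\end{theorem}

The $T$-periodic continuation of a stream also has the coefficients \eqref{eq:X}, so the proof covers periodic streams as well.

\subsection{Delays and Amplitudes}\label{sec:param}
The theorems do not depend on this subsection. We include it to show that the parameters, when wanted, are still available in finitely many steps. The calculation is the Pad\'e form of Prony's method \cite{WM}.

Let $n=\min\cK$, take any solution of $\bA\bb=\bv$, and put
\begin{equation}\label{eq:Q}
Q(z)=z^L-\sum_{i=0}^{L-1}\beta_iz^i=\sum_{i=0}^Lq_iz^i .
\end{equation}
The residual $e_k=\sum_{i=0}^Lq_iy_{k+i}$ is a combination of shifts of $y$, so it satisfies \eqref{eq:rec}. It vanishes for $n\le k<n+L$ because $\bA\bb=\bv$, and hence for all $k\ge n$. For $|z|>1$ we have
\[
\sum_{l=1}^L\frac{a_lu_l^n}{z-u_l}=\sum_{k\ge0}y_{n+k}z^{-k-1}.
\]
After multiplication by $Q(z)$, the coefficient of $z^{-s-1}$ is $e_{n+s}=0$ for every $s\ge0$. Only the polynomial part remains, so
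\begin{equation}\label{eq:pade}
\sum_{l=1}^L\frac{a_lu_l^n}{z-u_l}
=\frac1{Q(z)}\sum_{i=1}^L\sum_{k=0}^{i-1}q_i\,y_{n+k}\,z^{i-k-1}.
\end{equation}
The right side is known. Once coinciding pulses are merged and zero pulses are dropped, its poles are the $u_l$ and its residues are the $a_lu_l^n$. These give the amplitudes and the delays modulo $T$, which are the delays themselves when $t_l\in[0,T)$, as in \cite{GTE}.

\section{Infinite Streams of Pulses}\label{sec:infinite}
\subsection{General Model}
Let $I_m=[mT,(m+1)T)$, and consider
\begin{equation}\label{eq:inf}
x(t)=\sum_{l\in\mathbb{Z}}a_lh(t-t_l),\qquad a_l\in\mathbb{C},\ t_l\in\mathbb{R}.
\end{equation}
As in \cite{GTE}, each pulse is confined to one interval $I_m$, and no interval holds more than $L$ pulses. We take the intervals half-open so that a Dirac at an endpoint is counted once. The samples are
\begin{equation}\label{eq:infsamples}
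c_i[m]=\frac1T\int_{I_m}x(t)\sum_{k\in\cK}s_{ik}e^{-jk\omega_0t}\,dt .
\end{equation}
The restriction of $x(t+mT)$ to $[0,T)$ has the form \eqref{eq:model}, with zero amplitudes added if necessary. The modulating waveforms are $T$-periodic, so its samples \eqref{eq:samples} are exactly the $c_i[m]$. Applying Theorem~\ref{thm:finite} for each $m$ proves the main result \cite[Thm.~2]{GTE}.

\begin{theorem}\label{thm:infinite}
Let $x$ be a stream of the form \eqref{eq:inf}, with each pulse confined to one interval $I_m$ and at most $L$ pulses per interval. Let $\cK$ be a set of consecutive integers with $H(k\omega_0)\ne0$ for $k\in\cK$. If $p\ge|\cK|\ge2L$ and $\bS$ is left invertible, then $x$ can be perfectly reconstructed from the samples $c_i[m]$, $1\le i\le p$, $m\in\mathbb{Z}$.
\end{theorem}

The choice $p=K=2L$ gives the sampling rate $2L/T$, which is the rate of innovation.

\subsection{Streams with Shift-Invariant Structure}
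Suppose now that the delays repeat in every interval, as in \cite{GE}:
\begin{equation}\label{eq:SI}
x(t)=\sum_{m\in\mathbb{Z}}\sum_{l=1}^La_l[m]\,h(t-t_l-mT),
\end{equation}
with each $h(t-t_l)$ confined to $[0,T)$. Let $\eta$ be the dimension of the span of the vectors $\mathbf{a}[m]=(a_1[m],\dots,a_L[m])^T$. The samples give $y_k[m]=\sum_la_l[m]u_l^k$ for all $k\in\cK$ and all $m$.

Theorem~\ref{thm:infinite} applies for any $\eta$ when $K\ge2L$. Assume instead that $\eta=L$ and $K\ge L+1$, and let $n=\min\cK$. The linear system
\begin{equation}\label{eq:SIsys}
y_{n+L}[m]=\sum_{i=0}^{L-1}\beta_i\,y_{n+i}[m],\qquad m\in\mathbb{Z},
\end{equation}
involves only known values, and $\ba$ solves it. Take any solution $\bb$ and define $Q$ by \eqref{eq:Q}. Then \eqref{eq:SIsys} says that
\[
\sum_{l=1}^La_l[m]\,u_l^n\,Q(u_l)=0\quad\text{for all }m .
\]
The vectors $\mathbf{a}[m]$ span $\mathbb{C}^L$, so $Q(u_l)=0$ for every $l$. Therefore \eqref{eq:SIsys} holds with $n$ replaced by any integer, and it extends each sequence $y_k[m]$ to the right. The same argument for the reversed sequences extends them to the left, and \eqref{eq:series} gives $x$ on each interval. This establishes \cite[Thm.~3]{GTE}.

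\begin{theorem}\label{thm:SI}
Let $x$ have the form \eqref{eq:SI}, let $\cK$ be a set of consecutive integers with $H(k\omega_0)\ne0$ for $k\in\cK$, and let $\bS$ be left invertible. Then $x$ can be perfectly reconstructed from the samples \eqref{eq:infsamples} provided that
\[
p\ge|\cK|\ge\begin{cases}L+1,&\eta=L,\\ 2L,&\eta<L.\end{cases}
\]
\end{theorem}

\section{Related Work}\label{sec:related}
\subsection{Proofs That Locate the Pulses}
A complete proof by Prony's method has four steps:
\begin{enumerate}
\item derive the recurrence \eqref{eq:rec};
\item show, from the nonsingularity of a Vandermonde matrix, that a polynomial computed from the data vanishes at the $u_l$;
\item find the roots of that polynomial;
\item solve a Vandermonde system for the amplitudes.
\end{enumerate}
This is the route of \cite{VMB}, and one of those to which \cite{GTE} refers. The compact version in \cite[Thm.~2.15]{FR}, stated for the discrete Fourier transform, already allows an arbitrary solution of the linear system, but it retains all four steps. The Pad\'e version \cite{WM} merges steps 2--4 into a calculation like that of Section~\ref{sec:param}, and still ends by finding poles.

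Our proof keeps step~1 and replaces the rest by \eqref{eq:key} and Fourier inversion. It needs no information about the solution set of $\bA\bb=\bv$ except that it contains $\ba$. This is why the rank of $\bA$, the distinctness of the delays and the true number of pulses play no role.

If only uniqueness is required, there is a well-known short argument: subtract two candidate streams, merge equal delays, and use the nonsingularity of a Vandermonde matrix of order at most $2L$. Granting the Vandermonde determinant, that argument is about as long as ours. It provides no means of reconstruction, whereas \eqref{eq:key} gives both conclusions and needs no determinant.

\subsection{Extrapolation of the Spectrum}
The idea of extending a spectrum recursively, instead of locating the spikes, is not ours. Blahut \cite{Blahut} used it to decode Reed--Solomon codes, after first computing the error-locator polynomial. It also has a long history in magnetic resonance imaging, surveyed in \cite{HS,JMY}. The guarantee given in \cite[Sec.~III]{JMY} rests on the uniqueness of the null vector of a Hankel matrix. That is step~2 above, and the null vector is not unique when fewer than $L$ pulses are present. Identity \eqref{eq:key} makes this step unnecessary.

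\subsection{The Prediction Identity}
As a piece of algebra, \eqref{eq:key} is classical. It is a matrix form of the exchange of two sums in Massey's proof of his Theorem~1 on shift registers \cite{Massey}, which we regard as the closest antecedent. It also expresses the vanishing of a generalized Schur complement, which is the mechanism of rank-preserving extensions of positive Hankel matrices in Curto and Fialkow \cite{CF}. Prediction from an arbitrary solution of a Hankel system likewise appears in data-driven simulation \cite{MR}. Our contribution is the proof of the sampling theorems that results from using this identity alone. We are not aware of an earlier proof of them in this form.

\section{Examples}\label{sec:examples}
\subsection{Two Pulses}
Let $L=2$, with unit amplitudes at the delays $0$ and $T/4$. Then $y_k=1+(-j)^k$, and $(y_0,\dots,y_3)=(2,\,1-j,\,0,\,1+j)$. Thus
\[
\bA=\begin{pmatrix}2&1-j\\1-j&0\end{pmatrix},\quad
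\bv=\begin{pmatrix}0\\1+j\end{pmatrix},\quad
\bb=\begin{pmatrix}j\\1-j\end{pmatrix},
\]
and $\bv^T\bb=2=y_4$.

\subsection{A Missing Pulse}
Let $L=2$ again, but suppose that only one pulse is present, so that $y_k=au^k$ with $a\ne0$. Now $\bA$ is singular, and the solutions of $\bA\bb=\bv$ fill the line $\beta_0+u\beta_1=u^2$. All of them give the correct prediction:
\[
\bv^T\bb=au^2(\beta_0+u\beta_1)=au^4=y_4 .
\]

\subsection{Too Few Coefficients}
Place unit Diracs at $lT/L$, $0\le l<L$, and form a second stream by delaying the first by $T/(2L)$. Both have $y_0=L$, and both have $y_k=0$ for $0<|k|<L$. Hence the hypothesis $|\cK|\ge2L$ in Theorems~\ref{thm:finite} and~\ref{thm:infinite} cannot be weakened to $|\cK|\ge2L-1$.

\section{Conclusion}
We proved the three sampling theorems of \cite{GTE} without appeal to spectral estimation. The main theorem follows from a linear recurrence, the symmetry of a Hankel matrix, and Fourier inversion. Like the theorems themselves, the argument concerns exact samples. Long-range extrapolation is sensitive to noise \cite{HS}, and we make no claim that it should replace subspace methods in practice.

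\end{document}
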